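\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A partial converse by Perron's method]{The partial converse to the Andreotti--Grauert theorem by Perron's method}
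\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Yang's theorem that an $(n-1)$-ample line bundle on an $n$-dimensional projective manifold is $(n-1)$-positive. The metric is a smoothed maximum of finitely many smooth weights, found by Perron's method and Sard's theorem. This replaces the Hahn--Banach duality for currents, the Gauduchon metrics and the Laplace-type equation of the original proof. The same argument shows, on any compact complex manifold, that a line bundle is $(n-1)$-positive exactly when its dual is not pseudo-effective.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ampleness of a line bundle on a projective manifold can be read off from cohomology, by the theorem of Cartan, Serre and Grothendieck, or from curvature, by the theorem of Kodaira. Each description has a weaker version that allows $q$ exceptional directions. Throughout, manifolds are connected and have complex dimension $n\geq1$.

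\begin{definition}
Let $X$ be a compact complex manifold. A holomorphic line bundle $L$ on $X$ is
\begin{enumerate}
\item \emph{$q$-positive} if it carries a smooth Hermitian metric $h$ whose curvature $-\ddb\log h$ has, at each point, $n-q$ or more positive eigenvalues;
\item \emph{$q$-ample} if each coherent sheaf $\mathcal F$ satisfies $H^i(X,\mathcal F\otimes L^m)=0$ for all $i>q$ once $m$ is large enough.
\end{enumerate}
\end{definition}

\noindent One implication is classical \cite{AG62}.

\begin{theorem}[Andreotti--Grauert]\label{AG}
For line bundles, $q$-positivity implies $q$-ampleness.
\end{theorem}

\noindent Demailly, Peternell and Schneider \cite{DPS96} asked about the other.

\begin{problem}
Does $q$-ampleness imply $q$-positivity when $X$ is projective?
\end{problem}

\noindent Totaro \cite{Tot13} developed the algebraic theory and described the $(n-1)$-ample cone in terms of the pseudo-effective cone. For surfaces, Demailly \cite{Dem11} obtained an asymptotic converse, and Matsumura \cite{Mat13} then showed that the answer is yes. Ottem \cite{Ott12} showed that it is no for $\frac n2-1<q<n-2$. Yang settled the case $q=n-1$ in all dimensions \cite[Theorem~1.4]{Yang19}. The purpose of this note is to give a simpler proof of his theorem.

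\begin{theorem}[Yang]\label{A}
Every $(n-1)$-ample line bundle on a projective manifold of dimension $n$ is $(n-1)$-positive.
\end{theorem}

\noindent A standard $L^2$ argument reduces Theorem \ref{A} to the next result \cite[Theorems~1.5 and~4.2]{Yang19}, which is where a metric has to be constructed. We prove it in full as well.

\begin{theorem}[Yang]\label{B}
For a smooth closed real $(1,1)$-form $\alpha$ on a compact complex manifold $X$, these two conditions are equivalent:
\begin{enumerate}
\item for some $u\in C^\infty(X,\R)$, the form $\alpha+\ddb u$ has a positive eigenvalue at every point;
\item the Bott--Chern class $-[\alpha]$ is not pseudo-effective.
\end{enumerate}
In particular, a line bundle $L$ on $X$ is $(n-1)$-positive if and only if $L^{-1}$ is not pseudo-effective.
\end{theorem}

\noindent Yang's proof is the only earlier one we know of. For $(2)\Rightarrow(1)$, it applies Lamari's Hahn--Banach criterion for positive currents \cite{Lam99}, takes a root of the resulting $(n-1,n-1)$-form by Michelsohn's lemma \cite{Mic82}, and solves a Laplace-type equation for the Gauduchon metric so obtained. For $(1)\Rightarrow(2)$, it changes the Hermitian metric of $X$ and applies Gauduchon's existence theorem \cite{Gau77}.

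We use none of these. We consider the smooth functions $u$ for which $\alpha+\ddb u$ has a positive eigenvalue \emph{wherever $u\geq0$}, and take their supremum $U$. By Sard's theorem, any two such functions lie below a third. If $U\equiv+\infty$, compactness gives one that is positive everywhere, and (1) holds. Otherwise $-U$ is the potential of a positive current in $-[\alpha]$. Apart from Sard's theorem, the proof of Theorem \ref{B} needs only the first properties of plurisubharmonic functions. The passage to Theorem \ref{A} uses H\"ormander's estimate and Serre duality, as in \cite{DPS96,Yang19}.

The main applications in \cite{Yang19} follow as before.

\begin{corollary}\label{D}
Let $X$ be a projective manifold of dimension $n$.
\begin{enumerate}
\item For a line bundle on $X$, it is equivalent to be $(n-1)$-ample, to be $(n-1)$-positive, and to have a dual that is not pseudo-effective.
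\item $X$ is uniruled exactly when the Chern--Ricci form of some Hermitian metric has a positive eigenvalue at every point.
\end{enumerate}
\end{corollary}

\begin{remark}
The ingredients come from the theory of $q$-convexity. Perron's method for $q$-plurisubharmonic functions, and the duality between plurisubharmonic and $(n-1)$-plurisubharmonic functions, go back to Hunt--Murray \cite{HM78} and S\l odkowski \cite{Slo84}; see also \cite{Bun90,HL09}. The test function in Proposition \ref{psh} is the usual bump of Perron's method, as in \cite{Ish87}. Diederich and Forn\ae ss \cite{DF85} showed, as a case of their smoothing theorem, that a maximum of functions with one positive Levi eigenvalue can be smoothed without losing that property. Lemma \ref{max} is a variant of this fact, which we prove directly. Our contribution is to notice that these ideas, applied to the family above, prove Theorem \ref{B}.
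\end{remark}

\section{Partially positive forms and smoothed maxima}

Fix a compact complex manifold $X$ and a smooth closed real $(1,1)$-form $\alpha$. For $u\in C^\infty(X,\R)$ put
\[
\alpha_u=\alpha+\ddb u,\qquad Z(u)=\{x\in X:\ \alpha_u(x)\leq0\}.
\]
Thus $Z(u)$ is the compact set where $\alpha_u$ has no positive eigenvalue. It does not change when a constant is added to $u$. Define
\begin{equation}\label{env}
\cP=\{u\in C^\infty(X,\R):\ u<0\text{ on }Z(u)\},\qquad U=\sup_{u\in\cP}u.
\end{equation}
The negative constants belong to $\cP$, so $U$ takes values in $[0,+\infty]$. As a supremum of continuous functions, $U$ is lower semicontinuous.

\begin{lemma}\label{max}
Let $u\in\cP$, and let $v\in C^\infty(X,\R)$ satisfy $v<\max(u,0)$ on $Z(v)$. Then there is $w\in\cP$ with $w>\max(u,v)$ on $X$.
\end{lemma}

\begin{proof}
Since $Z(v)$ is compact, the hypothesis survives adding a small positive constant to $v$. By Sard's theorem \cite{Sar42}, the critical values of the smooth function $u-v$ have measure zero. We may therefore assume that $0$ is a regular value of $f=u-v$. For $k=1,2,\dots$ set
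\[
w_k=\frac1k\log\left(e^{ku}+e^{kv}\right),\qquad t_k=\frac{1}{1+e^{-kf}}.
\]
Then $0<w_k-\max(u,v)\leq(\log2)/k$. From $dw_k=t_k\,du+(1-t_k)\,dv$ and $dt_k=kt_k(1-t_k)\,df$ we get
\begin{equation}\label{key}
\alpha_{w_k}=t_k\alpha_u+(1-t_k)\alpha_v+kt_k(1-t_k)\,\sq\,\p f\wedge\bp f.
\end{equation}

Suppose that no $w_k$ lies in $\cP$. Then there are points $x_k$ with $w_k(x_k)\geq0$ and $\alpha_{w_k}(x_k)\leq0$. Along a subsequence, $x_k\to x\in X$ and $t_k(x_k)\to t\in[0,1]$. The last term of \eqref{key} is semipositive, so in the limit
\[
\max(u(x),v(x))\geq0,\qquad t\alpha_u(x)+(1-t)\alpha_v(x)\leq0.
\]
\begin{itemize}
\item If $t=1$, then $u(x)\geq v(x)$. Hence $u(x)\geq0$ and $x\in Z(u)$, contrary to $u\in\cP$.
\item If $t=0$, then $v(x)\geq u(x)$. Hence $v(x)\geq\max(u(x),0)$ and $x\in Z(v)$, contrary to the hypothesis on $v$.
\item If $0<t<1$, then $kf(x_k)$ is bounded, so $f(x)=0$. Dividing \eqref{key} at $x_k$ by $k$ and passing to the limit gives $\sq\,\p f\wedge\bp f\leq0$ at $x$. Hence $df(x)=0$, although $0$ is a regular value.
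\end{itemize}
So some $w_k$ lies in $\cP$.
\end{proof}

\noindent Compactness now gives a comparison principle for $U$.

\begin{corollary}\label{comp}
Let $v\in C^\infty(X,\R)$.
\begin{enumerate}
\item If $v<U$ on a compact set $E$, then $v<u$ on $E$ for some $u\in\cP$.
\item If $v<U$ on $Z(v)$, then $v<U$ on $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Finitely many open sets $\{v<u_j\}$ with $u_j\in\cP$ cover $E$. Lemma \ref{max} applies to any two members of $\cP$, so by induction some $u\in\cP$ lies above all the $u_j$.

(2) Take $u$ from (1) with $E=Z(v)$. Lemma \ref{max} gives $w\in\cP$ with $v<w\leq U$ on $X$.
\end{proof}

\section{The Perron envelope and pseudo-effective line bundles}

A \emph{local potential} of $\alpha$ is a smooth real function $\rho$ on a coordinate ball with $\ddb\rho=\alpha$. The class $-[\alpha]$ is \emph{pseudo-effective} if $-\alpha+\ddb\varphi$ is a positive current for some $\varphi\in L^1(X,\R)$. Equivalently \cite[(1.5), (1.7)]{Dem96}, there is a function $\varphi\colon X\to[-\infty,+\infty)$, not identically $-\infty$, such that $\varphi-\rho$ is plurisubharmonic for every local potential $\rho$.

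Suppose that $\alpha$ is the curvature of a smooth metric $h_0$ on a line bundle $L$, so that locally $h_0=e^{-\rho}$. The smooth metrics on $L$ are the $h_0e^{-u}$, with curvature $\alpha_u$. The bundle $L^{-1}$ is called pseudo-effective if $-[\alpha]$ is. In that case $h_0^{-1}e^{-\varphi}$ is a singular metric on $L^{-1}$ with plurisubharmonic local weights $\psi=\varphi-\rho$.

\begin{proposition}\label{psh}
Let $U$ be the envelope \eqref{env}. For every local potential $\rho$ of $\alpha$, the function $\psi=-U-\rho$ is plurisubharmonic \textup{(}possibly identically $-\infty$\textup{)}.
\end{proposition}

\begin{proof}
The function $\psi$ is upper semicontinuous and never equals $+\infty$. Let $D$ be a closed disc in a complex line, contained in the chart of $\rho$. Let $P$ be a holomorphic polynomial on that line with $\psi\leq\re P$ on $\p D$. By the usual characterization of subharmonic functions \cite[Theorem~1.6.3]{Hor90}, it suffices to show that $\psi\leq\re P$ on $D$.

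Make an affine change of coordinates $z=(z_1,z')$ so that $D=\{|z_1|\leq1,\ z'=0\}$. After rescaling $z'$, the closed unit ball $B$ lies in the chart. Fix $\eps>0$, and for $C>0$ define on the chart
\[
v_C=-\rho-\re P(z_1)-\eps\,(2-|z_1|^2)-C|z'|^2.
\]
Then
\begin{equation}\label{iff}
v_C<U\iff\psi<\re P(z_1)+\eps\,(2-|z_1|^2)+C|z'|^2.
\end{equation}
This inequality holds on $\p D$ for every $C$. It holds at any other point of $\p B$ for large $C$, because $z'\neq0$ there. The sets $\{v_C<U\}$ are open and increase with $C$, so we can fix $C$ such that $W=\{v_C<U\}$ contains $\p B$.

Choose a smooth $\chi\colon X\to[0,1]$ that equals $1$ near $B$ and has support in the open set $B\cup W$. Put
\[
v=\chi v_C-(1-\chi)\in C^\infty(X,\R).
\]
Outside $B$ we have $v<U$, since $v_C<U$ on $W$ and $-1<U$ everywhere. On $B$ the form
\[
\alpha_v=\ddb\left(\eps|z_1|^2-C|z'|^2\right)
\]
is positive in the direction $z_1$, so $Z(v)$ does not meet $B$. Hence $v<U$ on $Z(v)$, and Corollary \ref{comp}(2) gives $v<U$ on $X$. By \eqref{iff}, $\psi<\re P+2\eps$ on $D$. Now let $\eps\to0$.
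\end{proof}

\noindent The link with cohomology is the following well-known fact (cf.\ \cite[Proposition~1.5]{DPS96}). It is not needed for Theorem \ref{B}.

\begin{proposition}\label{nonvan}
Let $X$ be projective and let $H$ be a very ample line bundle. If $L^{-1}$ is pseudo-effective, then $H^n(X,H^{-n-1}\otimes L^m)\neq0$ for all $m\geq1$.
\end{proposition}

\begin{proof}
We use two textbook results.
\begin{enumerate}
\item[(a)] (H\"ormander's estimate; \cite[Corollary~5.3]{Dem96}.) Let $F$ be a line bundle on $X$ with a singular metric whose curvature current dominates a K\"ahler form. Then every $\bp$-closed $F$-valued $(n,1)$-form that is $L^2$ for this metric equals $\bp\tau$ for an $L^2$ section $\tau$ of $K_X\otimes F$.
\item[(b)] (\cite[Theorem~4.4.5]{Hor90}.) If a plurisubharmonic function $\psi$ is finite at a point, then $e^{-\psi}$ is integrable near that point.
\end{enumerate}
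Let $e^{-\psi}$ be a singular metric on $L^{-1}$ with plurisubharmonic local weights, and pick $x_0$ with $\psi(x_0)>-\infty$. Take a basis $s_0,\dots,s_N$ of $H^0(X,H)$ such that $s_1,\dots,s_N$ vanish at $x_0$. Give $F=H^{n+1}\otimes L^{-m}$ the metric $e^{-\Phi}$, where locally
\[
\Phi=m\psi+n\log\sum_{j=1}^N|s_j|^2+\log\sum_{j=0}^N|s_j|^2.
\]
The first two terms are plurisubharmonic and the third is a potential of the Fubini--Study form, so (a) applies. On a small coordinate ball $V$ centred at $x_0$ we have $\Phi=m\psi+n\log|z|^2+O(1)$, the weight $\psi$ is bounded above, and $e^{-m\psi}$ is integrable by (b).

Let $\sigma$ be a smooth section of $K_X\otimes F$, supported in $V$, that is holomorphic and nonzero near $x_0$. The form $\bp\sigma$ vanishes near $x_0$, so it is $L^2$. The section $\sigma$ is not $L^2$, because $|z|^{-2n}$ is not integrable at $0$. By (a), $\bp\sigma=\bp\tau$ with $\tau\in L^2$. Hence $\sigma-\tau$ is a nonzero holomorphic section of $K_X\otimes F$, and Serre duality gives $H^n(X,F^{-1})\neq0$.
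\end{proof}

\section{The proofs of the main theorems}

\begin{proof}[The proof of Theorem \ref{B}]
$(1)\Rightarrow(2)$. Let $u$ be as in (1). Suppose that $-[\alpha]$ is pseudo-effective, and take $\varphi$ as in Section~3. The upper semicontinuous function $\varphi+u$ attains a finite maximum at some point $x$. Near $x$ write
\[
\varphi+u=(\varphi-\rho)+(\rho+u).
\]
Consider a small disc centred at $x$, in a direction where $\alpha_u(x)$ is positive. On it the first summand is subharmonic and the second is strictly subharmonic. So the mean of $\varphi+u$ over a small circle about $x$ exceeds its maximum, which is absurd.

$(2)\Rightarrow(1)$. If $U$ were finite at some point, then by Proposition \ref{psh} the function $\varphi=-U$ would make $-[\alpha]$ pseudo-effective. Hence $U\equiv+\infty$. Corollary \ref{comp}(1), with $v=0$ and $E=X$, gives $u\in\cP$ with $u>0$ on $X$. But $u<0$ on $Z(u)$, so $Z(u)$ is empty. This is (1).

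For the statement on line bundles, take $\alpha$ to be the curvature of any smooth metric on $L$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{A}]
Let $L$ be $(n-1)$-ample and let $H$ be very ample. Then $H^n(X,H^{-n-1}\otimes L^m)=0$ for large $m$. By Proposition \ref{nonvan}, $L^{-1}$ is not pseudo-effective. By Theorem \ref{B}, $L$ is $(n-1)$-positive.
\end{proof}

\begin{proof}[The proof of Corollary \ref{D}]
Part (1) combines Theorems \ref{AG}, \ref{A} and \ref{B}. For (2), $X$ is uniruled if and only if $K_X$ is not pseudo-effective \cite{BDPP13}. By Theorem \ref{B} this means that $K_X^{-1}$ is $(n-1)$-positive. The Chern--Ricci form of a Hermitian metric is the curvature of the metric it induces on $K_X^{-1}$, and by conformal rescaling every smooth metric on $K_X^{-1}$ arises in this way.
\end{proof}

\begin{remark}
The two further conditions in \cite[Theorem~4.2]{Yang19} can be recovered from Theorem \ref{B}. Suppose that $Z(u)$ is empty. Near each point, some Hermitian metric $\omega$ has $\operatorname{tr}_\omega\alpha_u>0$. The trace is linear in the dual metric, so a partition of unity gives a global $\omega$ with $\operatorname{tr}_\omega\alpha_u>0$. By \cite{Gau77}, a conformal multiple $\omega_G$ of $\omega$ satisfies $\p\bp\omega_G^{n-1}=0$, and then
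\[
\int_X\alpha\wedge\omega_G^{n-1}=\int_X\alpha_u\wedge\omega_G^{n-1}>0.
\]
Conversely, by Stokes' formula such an inequality excludes a positive current in $-[\alpha]$. So Lamari's criterion for Bott--Chern classes, the starting point of the original proof, is here a consequence.
\end{remark}

\end{document}
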